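\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\LL}{\mathbb L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\IC}{IC}

\begin{document}

\title[Invariant classes modulo $N$]
{Invariant classes modulo $N$ on the generic fiber of an abelian fibered
hyperk\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oguiso proved that the generic fiber of an abelian fibered hyperk\"ahler
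manifold $X\to\PP^n$ has Picard number one. We prove his theorem with finite
coefficients, with an explicit bound in which the dimension does not appear.
The Galois invariant classes in $H^2$ modulo $N$ are the multiples of the
polarization, as soon as all prime factors of $N$ exceed $256$ and $2\rho(X)$.
If the discriminant contains no hyperplane, this holds for every $N$ prime to
$6$. Consequences for Brauer groups and torsion sections follow.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a projective {\it hyperk\"ahler} (HK) {\it manifold} of
dimension $2n\ge4$. Thus $X$ is simply connected, and its holomorphic
$2$-forms are the multiples of a symplectic form $\sigma$. We consider a
Lagrangian fibration $f:X\to\PP^n$. (A smooth base is necessarily $\PP^n$
\cite{Hw}. For the recent proof by OpenAI that the base is always $\PP^n$, see
\cite{Ki}.) We write $D\subset\PP^n$ for the discriminant divisor, $F$ for a
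smooth fiber and $\Gamma$ for the monodromy group acting on $H^1(F,\Z)$. As in
\cite{Og}, $f$ is called an {\it abelian fibered HK manifold} if it has a
rational section. Its generic fiber $A_K$ is then an abelian variety over
$K=\C(\PP^n)$. We put $G={\rm Gal}(\overline K/K)$.

Oguiso \cite{Og} proved that $\rho(A_K)=1$. Together with the global invariant
cycle theorem, his argument gives
$$H^2(F,\Z)^\Gamma=\Z\theta$$
for a primitive ample class $\theta$. This was extended to arbitrary bases by
Matsushita \cite{M3}, and to rational cohomology of all degrees by Shen and Yin
\cite{SY}. Bakker \cite{Ba} showed that the period map of $f$ is either
constant or generically finite. Kim, Laza and Martin \cite{KLM} described the
fiber in the first case. In the second case, Varvak showed that $\Gamma$ acts
irreducibly on $H^1(F,\C)$ \cite{V1}, and he classified the possible generic
Mumford--Tate groups \cite{V2}.

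These results concern coefficients of characteristic zero. They do not see
classes that are invariant only modulo a prime $\ell$. For a fixed $f$, such
classes exist for only finitely many $\ell$, because $\Gamma$ is finitely
generated. As in Serre's uniformity problem for elliptic curves, the difficulty
is to bound these primes when $f$ varies. Our main theorem does this.

\begin{theorem}\label{main}
Let $f:X\to\PP^n$ be an abelian fibered HK manifold. Let $N$ be a positive
integer all of whose prime factors are greater than $\max\{256,\,2\rho(X)\}$.
Then
\begin{equation}\label{eq}
H^2(A_{\overline K},\Z/N)^{G}=H^2(F,\Z/N)^\Gamma=(\Z/N)\,\theta .
\end{equation}
\end{theorem}

The equality (\ref{eq}) for a single $N>1$ contains $\rho(A_K)=1$. By the bounds
on $b_2(X)$ in \cite{Gu} and in the recent preprints \cite{FWZ1}, \cite{FWZ2}
(see the introduction of the latter for $n=3$), one has $b_2(X)\le85$ whenever
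$n\ne4$. So for $n\neq4$ the theorem covers {\it all primes greater than
$256$}. These bounds are not used in the proof.

The size of the constant is due only to hyperplanes in the discriminant.

\begin{theorem}\label{nohyp}
Let $f$ be as in Theorem \ref{main}, and assume that $D$ contains no
hyperplane. Then {\rm(\ref{eq})} holds for every $N$ prime to $6$.
\end{theorem}

For $\ell=2$ and $\ell=3$, the equality (\ref{eq}) fails for some $f$ in every
dimension. Indeed, take an elliptic K3 surface $S$ all of whose $\ell$-torsion
points are sections, for instance a general quadratic base change of a rational
elliptic surface with this property. The general fiber of $S^{[n]}\to\PP^n$ is a
product $E_1\times\dots\times E_n$. The level structure gives bases $x_i,y_i$ of
$H^1(E_i,\F_\ell)$, and $\Gamma$ acts by permuting the indices. So
$(\sum x_i)\wedge(\sum y_i)$ is invariant, and it is not a multiple of
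$\theta=\pm\sum x_i\wedge y_i$. The best conceivable statement is therefore that
(\ref{eq}) holds for all $f$ and all $N$ prime to $6$. When $D$ contains a
hyperplane, we do not decide this for the primes $\ell\ge5$ left out by Theorem
\ref{main}.

Both theorems come from the following one, which needs no section and does not
involve $\rho(X)$. By a {\it meridian} of a prime divisor we mean the monodromy
of a small loop around a general point of it.

\begin{theorem}\label{factors}
Let $f:X\to\PP^n$ be a non-isotrivial Lagrangian fibration and $\ell$ a prime.
Assume that either

{\rm(a)} $\ell>256$, or

{\rm(b)} $\ell\ge5$ and $D$ contains no hyperplane.

\noindent Then the $\Gamma$-module $H^1(F,\overline\F_\ell)$ has at most one
non-trivial composition factor, counted with multiplicity. In case {\rm(b)} we
have moreover:
\begin{itemize}
\item[$(*)$] for each meridian $s\in\Gamma$, the rank of $s-1$ does not drop
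modulo $\ell$.
\end{itemize}
\end{theorem}

The proof starts from an observation of Fu, Wang and Zheng (\cite{FWZ2},
Proposition 2.6 and Lemma 2.7), made there for a very general fibration and with
rational coefficients: the Radon transform of $R^1f_*\Q$ over a plane has finite
monodromy. They also use the reflections coming from tangent lines of $D$. We
reduce this transform modulo $\ell$. The finite group may be very large, and
$\ell$ may divide its order. What saves the argument is that the composition
factors are detected by operators of rank at most two and norm at most four,
whose traces are small integers.

Put $d=(\theta^n)/n!$. We obtain the following application.

\begin{theorem}\label{appl}
Let $f$ be an abelian fibered HK manifold, and let $\ell$ be a prime allowed by
Theorem \ref{main} or by Theorem \ref{nohyp}.

{\rm(1)} The image of ${\rm Br}(A_K)\to{\rm Br}(A_{\overline K})$ has no element
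of order $\ell$.

{\rm(2)} The Mordell--Weil group $A_K(K)$ has an element of order $\ell$ if and
only if $\ell$ divides $d$.

{\rm(3)} If $f$ is not isotrivial and $\ell\nmid d$, then the $G$-module
$A_K[\ell]$ is absolutely irreducible.
\end{theorem}

Theorems \ref{main}, \ref{nohyp} and \ref{appl} are deduced from Theorem
\ref{factors} in Section 2. Theorem \ref{factors} is proved in Section 3.

\section{Proof of Theorems \ref{main}, \ref{nohyp} and \ref{appl}}

Let $\ell\ge5$ be a prime and $k=\overline\F_\ell$. Let $\VV=R^1f_*\Q$ on
$\PP^n\setminus D$, with fiber $V=H^1(F,\Q)$. The group $\Gamma$ is generated by
meridians. Every component of every fiber of $f$ is Lagrangian \cite{M1}.

The first lemma needs no section. It is a form of the $\delta$-regularity of
integrable systems (cf.\ \cite{AF}, and \cite{HO} in codimension one). We
include a proof.

\begin{lemma}\label{local}
Let $p$ be a general point of a subvariety $S\subset\PP^n$ of codimension $c$.
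The local monodromy group at $p$ fixes pointwise a subspace of $V$ of
codimension at most $2c$. A meridian $s\ne1$ is either unipotent with
$\rk(s-1)=1$, or it has $\rk(s-1)=2$ and two eigenvalues $\zeta,\zeta^{-1}$ of
order $2$, $3$, $4$ or $6$.
\end{lemma}

\begin{proof}
We may assume $c<n$. Consider $f^{-1}(S)_{\rm red}$ and its iterated singular
loci, and let $Y$ be the last of them that dominates $S$. Then $Y\to S$ is
smooth and proper near $p$. Let $Y_p$ be a connected component of its fiber, of
dimension $m$.

Choose functions $z_1,\dots,z_{n-c}$ near $p$ which restrict to coordinates on
$S$. The Hamiltonian flows of the $f^*z_i$ preserve the fibers of $f$, and hence
$Y$. So their vector fields $v_i$ are tangent to $Y_p$. As $Y_p$ is isotropic,
contracting $\sigma$ with local lifts of $\partial/\partial z_j$ to $Y$ gives a
holomorphic $1$-form $\eta_j$ on $Y_p$, with $\eta_j(v_i)=\pm\delta_{ij}$. For a
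K\"ahler form $\omega$ on $X$, the $(0,1)$-forms $\iota_{v_i}\omega$ are
$\overline\partial$-closed, and
$$m\int_{Y_p}\eta_j\wedge\iota_{v_i}\omega\wedge\omega^{m-1}
=\pm\delta_{ij}\int_{Y_p}\omega^m .$$
So $H^1(X_p,\cO)\to H^1(Y_p,\cO)$ has rank at least $n-c$. The image of
${\rm Pic}^0(X_p)\to{\rm Pic}^0(Y_p)$ is thus an abelian variety of dimension at
least $n-c$. Passing to fundamental groups, we see that
$H^1(X_p,\Q)\to H^1(Y_p,\Q)$ has rank at least $2(n-c)$.

Let $B$ be a small ball around $p$. The map
$H^1(X_p,\Q)=H^1(f^{-1}(B),\Q)\to V$ is injective. Indeed, over $B\setminus D$ a
class in the kernel is pulled back from $H^1(B\setminus D,\Q)$. It vanishes
because a power of each small loop around $D$ lifts to a loop that is
contractible in $f^{-1}(B)$. This proves the first assertion.

Let $c=1$. The classes that survive on $Y_p$ have weight one. So the weight one
graded piece of the unipotent part of the limit mixed Hodge structure has
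dimension at least $2n-2$. As $s$ is integral, symplectic and quasi-unipotent,
the second assertion follows.
\end{proof}

In the rest of this section $f$ has a rational section. Put $T=H_1(F,\Z)$ and
$\overline T=T\otimes k$.

\begin{lemma}\label{width}
If $\ell>2\rho(X)$, or if $\Gamma$ is finite, then $(*)$ holds.
\end{lemma}

\begin{proof}
By Lemma \ref{local}, the rank can drop only if $s$ is unipotent and
$(s-1)T=w\Z\delta$, with $\delta$ primitive and $\ell\mid w$. Then $\Gamma$ is
infinite. Let $D_1$ be the corresponding component of $D$. The component group
of the N\'eron model of $A_K$ at the generic point of $D_1$ is
$(T/(s-1)T)_{\rm tors}=\Z\delta/w\Z\delta$ (\cite{Gr}, \S11). The Galois group
of $\C(D_1)$ acts on it by $\pm1$, since an element of $\Gamma$ commuting with
$s$ sends $\delta$ to $\pm\delta$. So there are at least $(w+1)/2$ orbits.

As $X$ is regular and $f$ is proper, the smooth locus of $f$ is a weak N\'eron
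model. Its components over $D_1$ therefore map onto the set of components of the
N\'eron model. Thus at least $(w+1)/2$ prime divisors of $X$ lie over $D_1$.
Their number is at most $\rho(X)-1$ by \cite{Og}, Theorem 1.2. Hence
$\ell\le w\le2\rho(X)-3$.
\end{proof}

\begin{lemma}\label{coinv}
If $(*)$ holds, then $\overline T$ has no non-zero quotient with trivial
$\Gamma$-action.
\end{lemma}

\begin{proof}
Let $\chi:T\to\F_\ell$ be an invariant homomorphism. Let $U$ be the open subset
of $\PP^n\setminus D$ where the section is regular. Then
$\pi_1(f^{-1}(U))=T\rtimes\pi_1(U)$, and we extend $\chi$ by zero on $\pi_1(U)$.

Let $\Delta$ be a general small disc transverse to a component of $D$, with
meridian $s$. By $(*)$, the group $T/(s-1)T$ has no $\ell$-torsion. So over
$\Delta^*$ the character $\chi$ lifts to a class
$\tilde\chi\in H^1(f^{-1}(\Delta^*),\Z)$ which vanishes on the section. By the
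local invariant cycle theorem, some class in $H^1(f^{-1}(\Delta),\Q)$ has the
same restriction to $F$. This class also vanishes on the section, which extends
over $\Delta$. It therefore restricts to $\tilde\chi$.

Hence $\chi$ kills the small loops around all prime divisors of $X$ lying over
$D$. As $f$ is equidimensional, $\chi$ factors through $\pi_1(X)=1$.
\end{proof}

Now let $\ell$ be a prime allowed by Theorem \ref{main} or \ref{nohyp}. By Lemma
\ref{width} or Theorem \ref{factors}(b), condition $(*)$ holds, so Lemma
\ref{coinv} applies. It suffices to show that the space $H^2(F,k)^\Gamma$ of
invariant alternating forms on $\overline T$ has dimension at most one. Indeed,
by left exactness of invariants, $H^2(F,\Z/\ell^r)^\Gamma$ then has order at
most $\ell^r$, and it contains the element $\theta$ of order $\ell^r$.
\par\vskip 4pt

Assume that $f$ is not isotrivial. By Theorem \ref{factors} and Lemma
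\ref{coinv}, the module $\overline T$ has a non-trivial simple quotient
$\overline T/R$, and all composition factors of $R$ are trivial. The dual
$\overline T^*$ has no non-zero invariant vector, so its only simple submodule
is $(\overline T/R)^*$. Every $\Gamma$-homomorphism
$\overline T\to\overline T^*$ thus kills $R$ and lands in $(\overline T/R)^*$.
By Schur's lemma these homomorphisms form a space of dimension at most one.
\par\vskip 4pt

Assume that $f$ is isotrivial. Then $\Gamma$ is a finite unitary group on
$T\otimes\mathbf R\simeq\C^n$, and the meridians $s\ne1$ are complex reflections
of order $2$, $3$, $4$ or $6$. Let $e_s\in\Z[1/6][\Gamma]$ be the projector onto
the complex line $\im(s-1)$. Call $s$ and $s'$ adjacent if these lines are not
orthogonal. The resulting graph is connected. Otherwise $F$ would be isogenous
to a product of two non-zero $\Gamma$-stable abelian subvarieties, contrary to
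$\rho(A_K)=1$.

For adjacent $s,s'$ we have $e_se_{s'}e_s=ce_s$ with $c\in\Q$ and $0<c\le1$. If
$\zeta,\zeta'$ are the non-trivial eigenvalues of $s,s'$ on $\C^n$, then the
trace $(\zeta-1)(\zeta'-1)c$ of $(s-1)(s'-1)$ is an algebraic integer. All
conjugates of $(\zeta-1)(\zeta'-1)$ have modulus at most $4$. So $c$ has
denominator at most $4$, and it is a unit modulo $\ell$. Hence
$e_{s'}e_s\overline T=e_{s'}\overline T$.

Suppose that an invariant alternating form $\beta$ vanishes on one plane
$e_s\overline T$. As $e_s$ is self-adjoint for $\beta$, this plane lies in the
radical of $\beta$. The radical is $\Gamma$-stable, so by connectedness it
contains all the planes $e_{s'}\overline T$. These span $\overline T$ by Lemma
\ref{coinv}, and $\beta=0$. Alternating forms on a plane form a one-dimensional
space, so Theorems \ref{main} and \ref{nohyp} are proved.
\par\vskip 4pt

We turn to Theorem \ref{appl}. A class of order $\ell^r$ in ${\rm Br}(A_K)$
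lifts to $H^2(A_K,\mu_{\ell^r})$. Over $\overline K$ the lift is $G$-invariant,
so it is a multiple of the divisor class $\theta$. This gives (1).

If $\ell\nmid d$, then $\theta$ identifies $\overline T$ with $\overline T^*$.
So $\overline T$ has no non-zero invariant vector, and $R=0$ in the
non-isotrivial case. This gives (3) and one half of (2).

If $\ell\mid d$, then the radical of $\theta$ on $\overline T$ is non-zero. In
the non-isotrivial case it equals $R$. In the isotrivial case it is killed by
every $e_s$, because $\theta$ is non-degenerate on every plane $e_s\overline T$.
In both cases it contains a non-zero invariant vector. Hence so does
$T/\ell T=A_K[\ell]$, and (2) follows.

\section{Proof of Theorem \ref{factors}}

Let $\Pi\subset\PP^n$ be a general plane and $Z=D\cap\Pi$. The restriction of
$\VV$ to $\Pi\setminus Z$ still has monodromy group $\Gamma$. By \cite{Ba} and
\cite{V1} it is absolutely irreducible, so $\cP=\IC(\VV|_{\Pi\setminus Z})$ is
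an absolutely simple perverse sheaf on $\Pi$. For a point $p$ of $\Pi$ or of the
dual plane $\Pi^\vee$, we write $p^\vee$ for the corresponding line in the other
plane. For an irreducible curve $C$ of degree at least two, $C^\vee$ is the dual
curve. The letter $j$ always denotes the inclusion of the open set on which a
local system is given.

We recall three facts about the Radon transform $\cR=Rq_{2*}q_1^*[1]$, where
$q_1,q_2$ are the projections of the incidence variety to $\Pi,\Pi^\vee$.
\par\vskip 4pt

(R1) Let $\cQ$ be a non-constant simple perverse sheaf on $\Pi$, over any field.
Among the composition factors of the perverse cohomology sheaves of $\cR\cQ$,
exactly one is non-constant. It lies in degree zero, and we call it $\cQ^\vee$.
The map $\cQ\mapsto\cQ^\vee$ is a bijection, inverted by the Radon transform from
$\Pi^\vee$ to $\Pi$. It exchanges skyscraper sheaves and constant sheaves on
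lines. See \cite{Br}, \S5, and \cite{Be}, \S1.6. The proof uses only Artin
vanishing and the inversion formula, which hold for any field of coefficients.

(R2) If a perverse $\Q$-sheaf $\cQ$ has an integral model, then reduction of a
torsion-free model gives a perverse $k$-sheaf $\overline\cQ$. Its composition
factors do not depend on the model \cite{Ju}. On Grothendieck groups, reduction
commutes with $\cR$ and with vanishing cycles. So the bijection in (R1) matches
the non-constant composition factors of $\overline\cP$ with those of
$\overline{\cP^\vee}$, with multiplicities.

(R3) For an irreducible curve $C$, let $m_C(\cQ)$ be the Euler characteristic of
the stalk of $\cQ$ at a general point of the plane, minus that at a general
point of $C$. It is additive and unchanged by reduction. It equals $\rk(s-1)$ for
the intersection complex of a local system with meridian $s$ along $C$. It
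equals the generic rank for a simple perverse sheaf with support $C$. If
$\deg C\ge2$, then $m_{C^\vee}(\cQ^\vee)=m_C(\cQ)$, because a general tangent
line meets $C$ in one point fewer than a general line does.
\par\vskip 4pt

The composition factors of $\overline\cP$ with support $\Pi$ are the
intersection complexes of those of $H^1(F,k)$. So case (a) of the theorem
follows from the next assertion.
\begin{itemize}
\item[$(**)$] With at most one exception, the composition factors of
$\overline{\cP^\vee}$ are constant sheaves on $\Pi^\vee$, on lines, or on
points.
\end{itemize}

The spaces $H^1(L,j_*\VV)$, for lines $L\subset\Pi$ transverse to $Z$, form a
polarized variation of Hodge structure of weight two with an integral lattice
\cite{Zu}. It is the generic local system of $\cR\cP$. It is defined outside the
curves $C^\vee$, for $C$ a non-linear component of $Z$, and the lines $p^\vee$,
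for $p\in{\rm Sing}\,Z$. Let $\WW$ be the orthogonal complement of its invariant
part. Let $W$ be a fiber of $\WW$ and $H\subset GL(W)$ its monodromy group. The
next lemma and its proof are taken from \cite{FWZ2}, where $f$ is very general.

\begin{lemma}\label{finite}
We have $h^{2,0}(H^1(L,j_*\VV))=1$, and $H$ is finite. If $W\ne0$, then $W$ is
absolutely irreducible and $\cP^\vee=\IC(\WW)$.
\end{lemma}

\begin{proof}
For general $L$, the variety $X_L=f^{-1}(L)$ is smooth. The map $f$ is flat and
$R^if_*\cO_X\simeq\Omega^i_{\PP^n}$ \cite{M2}. Hence
$$h^2(\cO_{X_L})=h^0(\Omega^2_{\PP^n}|_L)+h^1(\Omega^1_{\PP^n}|_L)=1 .$$
The form $\sigma|_{X_L}$ is non-zero and vanishes on the fibers. So it spans the
$(2,0)$-part of the Leray subquotient $H^1(L,j_*\VV)$ of $H^2(X_L,\Q)$. Its
class is monodromy invariant. Thus $\WW$ has type $(1,1)$, and $H$ preserves a
lattice and a definite form. The last assertion follows from (R1), since $\WW$
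is semisimple and has no invariants.
\end{proof}

{\it We first treat the case $W=0$.} By (R1), $\cP^\vee$ is then supported on an
irreducible curve $Y$. It is given by an absolutely irreducible local system
$\LL$ on an open subset of the normalization $\tilde Y$. By inversion, $\VV$ is
the non-constant factor of the local system
$$b\longmapsto\bigoplus_{y\in b^\vee\cap Y}\LL_y .$$
As $\Gamma$ is infinite, so is the monodromy of $\LL$. Hence the displayed local
system has no constant part, and it equals $\VV$. The curve $Y$ is not a line,
since otherwise the period map would be constant on the lines of a pencil in
$\Pi$, contrary to \cite{Ba}. So $\rk\LL=m_{Y^\vee}(\cP)\le2$ by (R3) and Lemma
\ref{local}.

For a general line $L$ we have $\VV|_L=\pi_*\LL$, where
$\pi:\tilde Y\to L$ sends $y$ to $y^\vee\cap L$. So $\LL$ is a summand of
$\pi^*\VV$. It preserves a lattice and has infinite monodromy, so it has rank
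two and is not unitary. An irreducible summand of a polarized variation carries
a complex variation of Hodge structure, unique up to shift (\cite{De},
Proposition 1.13). It follows that $\LL$ is a variation of weight one, and that
$\VV|_L=\pi_*\LL$ as variations.

Thus $\LL$ comes from a non-isotrivial relatively minimal elliptic surface over
$\tilde Y$. This surface has $p_g=1$ by Lemma \ref{finite}, so its Euler number
is at most $24$. Its $J$-map therefore has degree at most $24$, and its
monodromy has index at most $24$ in $PSL_2(\Z)$. A proper subgroup of
$PSL_2(\F_\ell)$ has index at least $\ell$. So $\LL$ stays irreducible over $k$
for $\ell>24$, and $(**)$ holds. Moreover, a pole $y$ of the $J$-map gives a
line $y^\vee\subset Z$, so $W=0$ does not occur in case (b).
\par\vskip 4pt

{\it From now on $W\ne0$.} Fix an $H$-invariant Euclidean norm on $W$, and let
$\overline W$ be the reduction over $k$ of an $H$-stable lattice. By (R3) and
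Lemma \ref{local}, a meridian $t\in H$ of a dual curve $C^\vee$ satisfies
\begin{equation}\label{rank}
\rk(t-1)=m_C(\cP)\le2 .
\end{equation}
We have no such bound for the meridians of the lines $p^\vee$, but there is a
substitute. Let $\Sigma$ be the set of those operators on $W$ of the form $t-1$
or $(t-1)(t'-1)$, with $t,t'\in H$, which have rank at most two.

\begin{lemma}\label{detect}
A composition factor $M$ of $\overline W$ that is killed by $\Sigma$ is trivial.
\end{lemma}

\begin{proof}
By (\ref{rank}), $M$ extends to a local system on the complement of the
arrangement of lines $p^\vee$, $p\in{\rm Sing}\,Z$. We study its local monodromy
at a point $[L_0]$ of this arrangement.

Let $Z'$ be the union of the components of $Z$ other than $L_0$. Choose affine
coordinates in which $L_0=\{y=0\}$ and $L_0\cap Z'$ consists of finite points
$(x_1,0),\dots,(x_r,0)$. Choose small disjoint closed discs $\Delta_i$ centered
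at the $x_i$, and a large disc $\Delta$ containing them. For a fixed small
$\epsilon\ne0$, consider the lines
$$L_u=\{y=\epsilon(x-u)\},\qquad u\in\Delta ,$$
each identified with $\PP^1$ by means of $x$. The points of $L_u\cap Z'$ lie in
the interiors of the $\Delta_i$. If $u$ is not in the interior of $\Delta_i$,
then the intersections lying in $\Delta_i$ are transverse. Indeed, for these $u$
the function $y/(x-u)$ has no critical point on a fixed punctured neighborhood
of $(x_i,0)$ in $Z'$. If $L_0\subset Z$, then $L_u$ meets $Z$ in one further
point, namely $x=u$.

Choose a base point $u_0\in\Delta$ outside the $\Delta_i$, and arcs $\gamma_i$
from $u_0$ to $\partial\Delta_i$, so that the sets $\gamma_i\cup\Delta_i$ are
contractible and meet only at $u_0$. Let $t_i$ be the monodromy on
$H^1(L_{u_0},j_*\VV)$ as $u$ runs along $\gamma_i$, around $\partial\Delta_i$,
and back. Those $t_i$ with $(x_i,0)\in{\rm Sing}\,Z$ act on $M$ as meridians of
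the lines of the arrangement through $[L_0]$, and they generate its local
monodromy group. We claim that
\begin{equation}\label{orth}
\rk\,(t_h-1)(t_i-1)\le2\qquad(h\ne i).
\end{equation}

Let $B_i\subset\PP^1$ be a thin open neighborhood of $\gamma_i\cup\Delta_i$, and
let $B_i'\subset B_i$ be the part of it obtained by cutting off the tail along
$\gamma_i$. As $u$ ranges over the contractible set $\gamma_i\cup\Delta_i$, the
family of sheaves $j_*\VV$ on $L_u$ is topologically trivial outside $B_i$. So
$t_i$ is induced by an automorphism of the pair $(L_{u_0},j_*\VV)$ that is the
identity outside $B_i$. Therefore the image of $t_i-1$ lies in the image of
$H^1_c(B_i,j_*\VV)$. For the same reason $t_h-1$ kills the image of
$H^1_c(B_i',j_*\VV)$, because $B_i'$ does not meet $B_h$.

Hence the rank in (\ref{orth}) is at most
$\dim H^1_c(B_i\setminus B_i',j_*\VV)$. The set $B_i\setminus B_i'$ is
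homeomorphic to a closed half-plane, and the only possible singular point of
$\VV$ in it is $u_0$. Its $H^0_c$ and $H^2_c$ vanish. Computing the Euler
characteristic, we find that $H^1_c$ has dimension $\rk(s-1)$, where $s$ is the
meridian of $L_0$. This is at most two by Lemma \ref{local}, and (\ref{orth}) is
proved.

Thus $(t_h-1)(t_i-1)=0$ on $M$ for all $h\ne i$. In particular, all local
monodromy groups of $M$ are abelian. The meridian of a line $p^\vee$ then
commutes with the monodromy of $M$ over a regular neighborhood of $p^\vee$. This
neighborhood contains a general line, so it carries the whole monodromy group.
The meridian is therefore a scalar $\lambda_p$. Any two lines meet, so
$(\lambda_p-1)(\lambda_{p'}-1)=0$ for $p\ne p'$. Since $\prod_p\lambda_p=1$, all
the $\lambda_p$ are equal to $1$.
\end{proof}

\begin{lemma}\label{trace}
If $\ell>256$, then at most one factor of a composition series of $\overline W$
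is not killed by $\Sigma$.
\end{lemma}

\begin{proof}
The operators in $\Sigma$ come from $\Z[H]$ and have norm at most $4$. By
Burnside's theorem, $H$ spans ${\rm End}(W)$.

We first show that each $a\in\Sigma$ is non-zero on at most one factor.
Otherwise $a$ has rank two on $W$, and rank at most one on every factor. Let
$x,y,z\in aH$. On each factor these three operators map into a common line, so
$[x,y]z$ vanishes there. Hence the integer $\tr([x,y]z)$ is divisible by $\ell$.
As $[x,y]z$ has rank at most two,
$$|\tr([x,y]z)|\le2\cdot2\cdot4^3=256 ,$$
so this trace is zero. But $aH$ spans ${\rm Hom}(W,\im a)$, and $\tr([x,y]z)$
does not vanish identically on $2\times2$ matrices. This is a contradiction.

Now let $a,b\in\Sigma$ be non-zero. As $HaH$ spans ${\rm End}(W)$, there are
$g,h\in H$ with $\tr(gahb)\ne0$. This integer has absolute value at most $32$,
so it is non-zero modulo $\ell$. Thus $a$ and $b$ are non-zero on a common
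factor.
\end{proof}

Lemmas \ref{detect} and \ref{trace} settle the composition factors of
$\overline{\cP^\vee}$ with support $\Pi^\vee$. The next lemma completes the
proof of $(**)$, and hence of case (a).

\begin{lemma}\label{curves}
If $\ell\ge7$, then a composition factor of $\overline{\cP^\vee}$ whose support
is a curve is the constant sheaf on a line.
\end{lemma}

\begin{proof}
Let the factor be given by a local system $\mathbb N$ on an open subset of a
curve $Y$. Let $t\in H$ be a meridian of $Y$. We take vanishing cycles with
respect to a rational function $g$ that vanishes simply along $Y$. For
$\cP^\vee$ this gives, generically on $Y$, the sum of the local systems
$\WW_\zeta=\ker(t-\zeta)$ over all $\zeta\ne1$. For our factor it gives
$\mathbb N$, with trivial action of $t$. So $\mathbb N$ is a composition factor
of the reduction of some $\WW_\zeta$, where $\zeta\ne1$ has order a power of
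$\ell$. Then $\rk(t-1)\ge\ell-1$. By (\ref{rank}), $Y=p^\vee$ for some
$p\in{\rm Sing}\,Z$.

Choose a general line $L$ through $p$, and put $o=[L]\in p^\vee$. Let $I$ be the
blow-up of $\Pi^\vee$ at $o$. We take for $g$ the projection $I\to L$ whose
fiber over $b$ is $b^\vee$, with a coordinate on $L$ that vanishes at $p$. Let
$\psi_\zeta$ be the $\zeta$-part of the perverse nearby cycles, along
$p^\vee$, of the intersection complex of $\WW_\C$ on $I$. It is a perverse sheaf
on $p^\vee$ with generic local system $\WW_\zeta$. A general fiber of $g$ is a
line crossing $p^\vee$ transversally at $o$. So the monodromy of $\WW_\zeta$
around $o$ is the scalar $\zeta$.

As $g$ is proper, the cohomology of $\psi_\zeta$ is the generalized
$\zeta$-eigenspace of the monodromy on $H^*(b^\vee,j_*\WW_\C)$, as $b\in L$
turns around $p$. By (R1), the composition factors of these local systems on
$\Pi$ are $\VV$ and constant ones. The point $p$ is a general point of a
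subvariety of codimension two in $\PP^n$. By Lemma \ref{local}, the monodromy of
$\VV|_L$ at $p$ is an integral matrix with at most four eigenvalues different
from $1$. Since $\ell\ge7$, none of them is $\zeta$. Hence
$\chi(p^\vee,\psi_\zeta)=0$.

No composition factor of $\psi_\zeta$ is constant, and a non-constant simple
perverse sheaf on $\PP^1$ has $\chi\ge0$. So every factor has $\chi=0$. Let $E$
be a simple factor of $\WW_\zeta$. Let $g_1,\dots,g_m$ be its non-trivial local
monodromies at points other than $o$, with $g_1\cdots g_m=\zeta^{-1}$. The
condition $\chi=0$ says that $\sum\rk(g_i-1)=\dim E$. The images of the $g_i-1$
span $E$, so their sum is direct. For $0\ne v\in\im(g_m-1)$ we have
$$(\zeta^{-1}-1)v=\sum_{i=1}^m(g_i-1)g_{i+1}\cdots g_mv .$$
Comparing components, we get $g_mv=\zeta^{-1}v$ and then $g_iv=v$ for $i<m$. So
$E$ has rank one and its monodromy has order a power of $\ell$. Its reduction is
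trivial, and hence $\mathbb N$ is trivial.
\end{proof}

For case (b) we replace Lemma \ref{trace} by a sharper statement. By a {\it
rotation} we mean an orthogonal map $t$ with $\rk(t-1)=2$.

\begin{lemma}\label{rot}
Let $\ell\ge5$, and let $S\subset H$ be a non-empty set of reflections and of
rotations of order $3$, $4$ or $6$, stable under conjugation. Then $\overline W$
has a composition factor $M$ such that $\rk((t-1)|_M)=\rk(t-1)$ for all
$t\in S$.
\end{lemma}

\begin{proof}
Each eigenvalue $\lambda\ne1$ of an element $t\in S$ is simple. Its projector is
a polynomial in $t$ over $\Z[1/6,e^{2\pi i/12}]$. Fix a homomorphism from this
ring to $k$. Each such projector has rank one, so it is non-zero on exactly one
factor of a composition series of $\overline W$. Conjugate projectors select the
same factor. We must show that any two projectors $e,e'$, belonging to
$t,t'\in S$, select the same factor.

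Since $W_\C$ is irreducible, we may assume after conjugation that $ee'\ne0$. Let
$H_0=\langle t,t'\rangle$. Then $e$ and $e'$ are non-zero on the same
irreducible $H_0$-summand $W'$ of $W_\C$. It suffices to find a composition
factor of the reduction of $W'$ on which both are non-zero. If
$\ell\nmid|H_0|$, then this reduction is irreducible, and we are done.

The group $H_0$ acts faithfully on the rational space
$W_0=\im(t-1)+\im(t'-1)$, of dimension at most four. So if $\ell$ divides
$|H_0|$, then $\ell=5$, $\dim W_0=4$, and $t,t'$ are rotations. A finite
subgroup of $GL_4(\Q)$ of order divisible by $5$ is conjugate to a subgroup of
$\{\pm1\}\times\mathfrak S_5$ in its standard representation \cite{Da}. The only
rotations of order $3$, $4$ or $6$ in that group are the $3$-cycles. Hence
$H_0=\mathfrak A_5$ and $W'=W_0\otimes\C$. Modulo $5$ this module has one
trivial factor and one simple factor of dimension three. Both $e$ and $e'$
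vanish on the first, so both are non-zero on the second.
\end{proof}

Assume now that $\ell\ge5$ and that $Z$ contains no line. Let $C$ be a component
of $Z$ with meridian $s\ne1$, and let $t\in H$ be a meridian of $C^\vee$. If $s$
is unipotent, then $t$ is a reflection by (\ref{rank}). Otherwise $t$ is a
rotation. Let $\zeta^{\pm1}\ne1$ be the eigenvalues of $s$ given by Lemma
\ref{local}. By the Picard--Lefschetz formula for a simple tangency, the
eigenvalues of $t$ on $\im(t-1)$ are $-\zeta^{\pm1}$. (For
$\zeta=e^{2\pi i\alpha}$, the local period is
$\int_{-\sqrt\epsilon}^{\sqrt\epsilon}(\epsilon-x^2)^\alpha dx
=c\,\epsilon^{\alpha+1/2}$.) So $t$ does not have order two. Being rational, it
has order $3$, $4$ or $6$.

We apply Lemma \ref{rot} to these meridians. Let $\cQ$ be the composition factor
of $\overline\cP$ with $\cQ^\vee=\IC(M)$. By (R3),
\begin{equation}\label{all}
m_C(\cQ)=m_C(\cP)\quad\text{for every component $C$ of $Z$.}
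\end{equation}
Hence all other composition factors of $\overline\cP$ have $m_C=0$ for every
such $C$. Those among them with support $\Pi$ are unramified, and so they are
constant. This proves the first assertion in case (b).

If the support of $\cQ$ is $\Pi$, then (\ref{all}) also gives $(*)$. Suppose
that it is not. By (\ref{all}), $\cQ$ is then given by an irreducible local
system of rank $m_C(\cP)$ on an open subset of one component $C$, and the
meridians of all other components are trivial. Put $\kappa=m_C(\cP)\deg C$. The
perverse sheaf $\cR\cQ$ has generic rank $\kappa$. Its generic local system is
induced from an irreducible local system on the incidence variety over $C$. So
its largest constant subobject and its largest constant quotient have rank at
most one each. By (R1), $\dim M\ge\kappa-2$. On the other hand, the Euler
characteristic of $j_*\VV$ on a general line $L$ gives
$$\dim M\le\dim H^1(L,j_*\VV)=\kappa-4n .$$
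This contradiction proves $(*)$, and with it Theorem \ref{factors}.

\begin{thebibliography}{FWZ2}

\bibitem[AF]{AF} D. Arinkin, R. Fedorov, {\it Partial Fourier--Mukai transform
for integrable systems with applications to Hitchin fibration}, Duke Math. J.
165 (2016).

\bibitem[Ba]{Ba} B. Bakker, {\it A short proof of a conjecture of Matsushita},
arXiv:2209.00604.

\bibitem[Be]{Be} A. Beilinson, {\it Constructible sheaves are holonomic},
Selecta Math. 22 (2016).

\bibitem[Br]{Br} J.-L. Brylinski, {\it Transformations canoniques, dualit\'e
projective, th\'eorie de Lefschetz, transformations de Fourier et sommes
trigonom\'etriques}, Ast\'erisque 140--141 (1986).

\bibitem[Da]{Da} E. C. Dade, {\it The maximal finite groups of $4\times4$
integral matrices}, Illinois J. Math. 9 (1965).

\bibitem[De]{De} P. Deligne, {\it Un th\'eor\`eme de finitude pour la
monodromie}, in: Discrete groups in geometry and analysis, Progr. Math. 67
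(1987).

\bibitem[FWZ1]{FWZ1} J. Fu, S. Wang, Z. Zheng, {\it A linear bound for the
second Betti number of hyperk\"ahler manifolds}, arXiv:2611.39840.

\bibitem[FWZ2]{FWZ2} J. Fu, S. Wang, Z. Zheng, {\it The second Betti number of
hyperk\"ahler manifolds in high dimensions}, arXiv:2612.20935.

\bibitem[Gr]{Gr} A. Grothendieck, {\it Mod\`eles de N\'eron et monodromie},
SGA 7 I, Expos\'e IX, Lecture Notes in Math. 288 (1972).

\bibitem[Gu]{Gu} D. Guan, {\it On the Betti numbers of irreducible compact
hyperk\"ahler manifolds of complex dimension four}, Math. Res. Lett. 8 (2001).

\bibitem[Hw]{Hw} J.-M. Hwang, {\it Base manifolds for fibrations of projective
irreducible symplectic manifolds}, Invent. Math. 174 (2008).

\bibitem[HO]{HO} J.-M. Hwang, K. Oguiso, {\it Characteristic foliation on the
discriminant hypersurface of a holomorphic Lagrangian fibration}, Amer. J. Math.
131 (2009).

\bibitem[Ju]{Ju} D. Juteau, {\it Decomposition numbers for perverse sheaves},
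Ann. Inst. Fourier 59 (2009).

\bibitem[Ki]{Ki} Y.-J. Kim, {\it Note on OpenAI's proof of the base of
Lagrangian fibrations}, arXiv:2611.29056.

\bibitem[KLM]{KLM} Y.-J. Kim, R. Laza, O. Martin, {\it Isotrivial Lagrangian
fibrations of compact hyper-K\"ahler manifolds}, arXiv:2312.15147.

\bibitem[M1]{M1} D. Matsushita, {\it Equidimensionality of Lagrangian fibrations
on holomorphic symplectic manifolds}, Math. Res. Lett. 7 (2000).

\bibitem[M2]{M2} D. Matsushita, {\it Higher direct images of dualizing sheaves
of Lagrangian fibrations}, Amer. J. Math. 127 (2005).

\bibitem[M3]{M3} D. Matsushita, {\it On deformations of Lagrangian fibrations},
in: K3 surfaces and their moduli, Progr. Math. 315 (2016).

\bibitem[Og]{Og} K. Oguiso, {\it Picard number of the generic fiber of an
abelian fibered hyperk\"ahler manifold}, arXiv:0803.1205.

\bibitem[SY]{SY} J. Shen, Q. Yin, {\it Topology of Lagrangian fibrations and
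Hodge theory of hyper-K\"ahler manifolds}, with an appendix by C. Voisin, Duke
Math. J. 171 (2022).

\bibitem[V1]{V1} E. Varvak, {\it The monodromy of compact Lagrangian
fibrations}, arXiv:2504.21740.

\bibitem[V2]{V2} E. Varvak, {\it The Mumford--Tate group of a very general
Lagrangian fiber}, arXiv:2610.02481.

\bibitem[Zu]{Zu} S. Zucker, {\it Hodge theory with degenerating coefficients:
$L_2$ cohomology in the Poincar\'e metric}, Ann. of Math. 109 (1979).

\end{thebibliography}

\end{document}
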